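\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndLoop}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{Approximation Schemes on Disk Graphs via a Planar Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Panolan, Saurabh, Xue and Zehavi [SODA'23] proved that \textsc{Feedback Vertex Set} and seven other families of vertex-deletion problems have efficient polynomial-time approximation schemes on disk graphs, even when no realization is given. We give a short proof of their theorem in full.

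The proof has two new ingredients. First, once the graph is sparse, all vertices with a large matching in their neighborhood can be deleted simultaneously, and one count of edges bounds the loss. Second, the disk graph that remains has a planar spanning subgraph with the same treewidth and distances up to constant factors. A single separator recursion then handles all the problems. Local radius, arrangements, twin reduction and Baker's layering are not needed. The argument also extends to pseudo-disk graphs.
\end{abstract}

\section{Introduction}

An \emph{efficient polynomial-time approximation scheme} (EPTAS) for a minimization problem finds a $(1+\varepsilon)$-approximate solution in time $f(\varepsilon)\cdot n^{O(1)}$. On planar graphs and on unit-disk graphs, such schemes are usually obtained by Baker's layering~\cite{Baker} or by bidimensionality~\cite{DH,FLS}.

Disk graphs, the intersection graphs of closed disks of arbitrary radii, contain both classes, and neither method applies to them directly. For instance, a disk graph of constant clique number can have a feedback vertex set of size $t$ and treewidth at least $t$~\cite{FLS}, whereas bidimensionality needs treewidth sublinear in the solution size. Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ} overcame this obstacle by a three-step reduction to disk graphs of bounded \emph{local radius}, a parameter of the arrangement of the disks. They then extended both methods to these graphs. The purpose of this paper is to reach their conclusion by a much shorter route.

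\subsection{Our results}

For a graph class $\cG$, the problem $\mathbf{P}_\cG$ asks for a smallest set $S\subseteq V(G)$ with $G-S\in\cG$. An EPTAS on disk graphs is \emph{robust} if it takes an arbitrary graph, without a realization, and either returns a $(1+\varepsilon)$-approximate solution or correctly reports that the input is not a disk graph. We reprove the main theorem of~\cite{LPSXZ}.

\begin{theorem}[\cite{LPSXZ}]\label{thm:main}
There is a robust EPTAS on disk graphs for $\mathbf{P}_\cG$ whenever $\cG$ is one of these classes:
\begin{itemize}\setlength\itemsep{0pt}
\item forests (\textsc{Feedback Vertex Set});
\item graphs with at most one cycle per component (\textsc{Pseudoforest Deletion});
\item graphs whose components all come from a fixed finite list (\textsc{Finite-Type Component Deletion}, which includes \textsc{Vertex Cover} and \textsc{$\ell$-Component Order Connectivity});
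\item graphs with no $t$-vertex path as a subgraph, for $2\le t\le5$ (\textsc{$P_t$-Vertex Deletion});
\item disjoint unions of paths (\textsc{Path Deletion});
\item graphs of pathwidth at most $1$ (\textsc{Pathwidth $1$-Deletion});
\item graphs with no cycle of length at most $\ell$, for fixed $\ell\ge3$ (\textsc{$\ell$-Small Cycle Deletion});
\item graphs of maximum degree at most $d$, for fixed $d\ge0$ (\textsc{$d$-Bounded Degree Vertex Deletion}).
\end{itemize}
\end{theorem}

Apart from Ramsey's theorem and basic properties of treewidth, the proof quotes three standard results, none of which concerns disks: the planar grid theorem, polynomial-time approximation of treewidth, and Courcelle's theorem. The two geometric facts that we need are proved here. Both have known analogues for pseudo-disks, so the theorem also holds for pseudo-disk graphs (Corollary~\ref{cor:pseudo}).

\subsection{A framework without local radius}

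Following~\cite{LPSXZ}, the \emph{triangle bundle} $T_m$ consists of $m$ triangles that share one vertex, the \emph{center}, and are otherwise disjoint. A graph is \emph{$T_m$-free} if it has no subgraph isomorphic to $T_m$. Every target class in Theorem~\ref{thm:main} excludes some bundle. The first half of the framework makes the input exclude one too.

\begin{theorem}[Informal version of Theorem~\ref{thm:reduction}]
By deleting a set of vertices that is almost contained in an optimal solution, one can make a disk graph $T_m$-free for $m=O(1/\varepsilon^2)$.
\end{theorem}

The second half shows that no further reduction is necessary.

\begin{theorem}[Informal version of Theorem~\ref{thm:planar}]
A $T_m$-free disk graph has a planar spanning subgraph that preserves treewidth up to a factor $4m^2$ and distances up to a factor $2m$.
\end{theorem}

Because this planar graph is a \emph{subgraph} of the input, a solution for the input constrains it directly, and the planar grid theorem applies to it as it stands.

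\paragraph{Comparison with the original proof.}
We keep the opening plan of~\cite{LPSXZ}, which is to remove dense spots and then large bundles. For the bundles, that paper computes a special vertex order and runs a marking procedure along it; we count edges. It then prunes false twins, bounds the local radius using VC-dimension and the geometry of arrangements, and carries grid minors and Baker layerings between the arrangement and the graph. Theorem~\ref{thm:planar} replaces all of these steps. We also dispense with the clique approximation algorithm, the bidimensionality meta-theorem and the separate analysis of finite-type classes. We do not reprove the results of~\cite{LPSXZ} about local radius itself, as Theorem~\ref{thm:main} no longer depends on them.

\paragraph{Borrowed ideas.}
The planar subgraph is a \emph{planar support}, whose existence is a special case of a theorem of Raman and Ray~\cite{RR}. Our direct proof adapts a weighted Voronoi argument of Gibson and Pirwani~\cite{GP}. The sets $B(w)$ used to compare treewidths are the first- and second-order ``singular neighbors'' of~\cite{LPSXZ}, put to a different use. The elimination order in Section~\ref{sec:first} is well known~\cite{Marathe,YB}. Recursive separation of a given solution comes from bidimensionality theory~\cite{DH,FLS}, and repeated improvement of a solution by separation is used by Gupta et al.~\cite{Gupta}. What we believe to be new is the counting argument of Lemma~\ref{lem:second} and the treewidth bound of Theorem~\ref{thm:planar}.

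\subsection{Other related work}

Dvo\v{r}\'ak et al.~\cite{Dvorak} use bounded expansion to obtain EPTASes for hitting any finite family of subgraphs in disk and pseudo-disk graphs. This covers several items of Theorem~\ref{thm:main}, but not those with infinitely many obstructions, such as \textsc{Feedback Vertex Set}. For that problem, a recent paper of Lokshtanov et al.~\cite{LPSXZ26} gives a quasi-polynomial scheme on every class excluding an induced minor.

Matchings in neighborhoods also drive the subexponential algorithms of~\cite{LPSXZ22,ACO,Berthe}. In particular, Berthe et al.~\cite{Berthe} bound the treewidth of square and contact-segment graphs in terms of such matchings, by way of local radius, and An, Cho and Oh~\cite{ACO} use weighted Voronoi diagrams in their analysis. Kisfaludi-Bak and Marx~\cite{KM} use a planar proxy graph in approximation schemes for connectivity problems on intersection graphs.

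\subsection{Roadmap}

Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:reduction} reduces to bundle-free graphs, which are treated in Section~\ref{sec:bundlefree}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} lists some questions.

\section{Overview of our techniques}\label{sec:overview}

We describe the proof for \textsc{Feedback Vertex Set}. Let $S$ be an optimal solution.

\paragraph{Reduction to bundle-free graphs.}
A large vertex set with small independence number lies almost entirely in $S$. Deleting such sets leaves a graph of bounded average degree in all its subgraphs. Now consider the center of a large bundle. Either it belongs to $S$, or it has a neighbor in $S$ in each of its triangles. In a sparse graph, far fewer than $|S|$ vertices can have many neighbors in $S$. So we can afford to delete all centers.

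\paragraph{Handling bundle-free graphs.}
The weighted Voronoi diagram gives a planar subgraph $P$ in which the disks through any one point are connected. A missing edge $uv$ is therefore replaced by a path of $P$ whose inner vertices form triangles with $uv$. Without large bundles, the edges inside each neighborhood are covered by a few vertices. Adding these vertices to the bags, twice over, repairs a tree decomposition of $P$.

Consequently, a bundle-free disk graph with a solution $X$ has treewidth $O(\sqrt{|X|})$. Recursive separation finds a small fraction of $|X|$ vertices whose removal leaves bounded treewidth, and the rest is solved exactly. We repeat this with the new solution until it stops improving.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, and $n$ is the order of the input graph. We write $N(v)$ for the open neighborhood, $\dist_G$ for distance and $\tw$ for treewidth. We use the following basic facts~\cite[Chapter~7]{Cygan}. Treewidth does not increase under taking minors, and the $t\times t$ grid has treewidth $t$ for $t\ge2$. In a tree decomposition of $G$, the bags that meet a connected vertex set form a subtree. Moreover, for every $X\subseteq V(G)$ there is a bag $\beta$ such that each component of $G-\beta$ has at most $|X|/2$ vertices of $X$.

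\paragraph{Disk graphs.}
In a realization, the vertex $v$ is represented by a closed disk $D_v$ with center $c_v$ and radius $r_v$. We write $|pq|$ for Euclidean distance. No general position is assumed. An algorithm \emph{rejects} when it reports that its input is not a disk graph, which it may do only if this is true. Note that induced subgraphs of disk graphs are disk graphs.

\begin{fact}[folklore; see \cite{Marathe}]\label{fact:small}
Every nonempty disk graph has a vertex whose neighborhood contains no independent set of size $6$.
\end{fact}
\begin{proof}
Let $D_v$ be a smallest disk, and take six neighbors of $v$. If one of them is centered at $c_v$, then its disk contains $D_v$ and meets the other five. Otherwise two of them, $u$ and $w$, satisfy $\angle c_uc_vc_w\le60^\circ$. Then $|c_uc_w|\le\max\{|c_uc_v|,|c_wc_v|\}\le\max\{r_u,r_w\}+r_v\le r_u+r_w$, so $u$ and $w$ are adjacent.
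\end{proof}

\paragraph{Target classes.}
A \emph{solution} for $G$ is a set $S$ with $G-S\in\cG$, and $\opt(G)$ is the least size of a solution. MSO stands for monadic second-order logic.

\begin{definition}[{\bf Admissible class}]
A class $\cG$ containing the graph with no vertices is \emph{admissible} if the following hold for some integer $k\ge1$.
\begin{enumerate}\setlength\itemsep{0pt}
\item[(G1)] Every graph in $\cG$ is $T_k$-free.
\item[(G2)] For all $H\in\cG$ and $U\subseteq V(H)$, there is a set $U'\supseteq U$ with $|U'|\le k|U|$ and $H-U'\in\cG$.
\item[(G3)] The class is of one of two kinds. It is \emph{thin} if it is MSO-definable and its members have treewidth at most $k$. It is \emph{local} if, for some finite set $\cF$ of connected graphs on at most $k$ vertices, it consists of the graphs with no subgraph isomorphic to a member of $\cF$. Such subgraphs are called \emph{obstructions}.
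\end{enumerate}
\end{definition}

Local classes are MSO-definable as well. In Sections~\ref{sec:prelim}--\ref{sec:bundlefree} we fix an admissible class $\cG$, together with $k$ and its kind. Hidden constants may depend on $\cG$.

\begin{observation}\label{obs:cost}
If $S$ is an optimal solution for $G$ and $Z\subseteq V(G)$, then
\[
|Z|+\opt(G-Z)\le\opt(G)+k|Z\setminus S|.
\]
\end{observation}
\begin{proof}
Apply (G2) to $H=G-S$ and $U=Z\setminus S$. Then $S\cup U'$ is a solution that contains $Z$ and has size at most $\opt(G)+k|Z\setminus S|$. Its part outside $Z$ is a solution for $G-Z$.
\end{proof}

\paragraph{Quoted results.}
The graph $\Gamma_t$ is the $t\times t$ grid, with one diagonal added to each cell (all parallel), and with the corner $(t,t)$ joined to every other vertex of the perimeter.

\begin{proposition}[\cite{FGT}; see {\cite[Theorem~7.25]{Cygan}}]\label{prop:grid}
A connected planar graph of treewidth at least $9t+5$ can be turned into $\Gamma_t$ by contracting edges.
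\end{proposition}

\begin{proposition}[\cite{Amir}]\label{prop:approx}
There is a polynomial-time algorithm that, given a graph of (unknown) treewidth $w$, returns a tree decomposition with bags of size $O((w+1)\log(w+2))$.
\end{proposition}

\begin{proposition}[\cite{Courcelle,ALS}]\label{prop:mso}
If $\cG$ is MSO-definable, then $\mathbf{P}_\cG$ can be solved exactly in time $f(w)\cdot n^{O(1)}$, given a tree decomposition of width $w$. Here $f$ is a computable function.
\end{proposition}

\section{Reduction to bundle-free graphs}\label{sec:reduction}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:reduction}
For every $\delta\in(0,1)$ there is an integer $m=O(1/\delta^2)$ with the following property. Given a graph $G$, in $n^{O(1)}$ time one can either reject or find $Z\subseteq V(G)$ such that
\begin{itemize}\setlength\itemsep{0pt}
\item $G-Z$ is $T_m$-free, and
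\item $|Z\setminus S|\le\delta|S|$ for every solution $S$ for $G$.
\end{itemize}
\end{theorem}

We take $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are given by the next two lemmas. By Ramsey's theorem, there is a constant $\rho$ such that any $\rho$ vertices of a graph include an independent set of size $6$ or a clique of size $2k+1$. Set
\[
\lambda=\rho+\lceil2\rho/\delta\rceil\qquad\text{and}\qquad m=k+\lambda+\lceil2\lambda/\delta\rceil .
\]

\subsection{First step: making the graph sparse}\label{sec:first}

\begin{lemma}\label{lem:first}
In $n^{O(1)}$ time one can either reject or find $Z_1\subseteq V(G)$ such that
\begin{itemize}\setlength\itemsep{0pt}
\item every subgraph $H$ of $G_1=G-Z_1$ has at most $\lambda|V(H)|$ edges, and
\item $|Z_1\setminus S|\le\frac\delta2|S|$ for every solution $S$ for $G$.
\end{itemize}
\end{lemma}

\begin{algorithm}[h]
\caption{\textsc{Sparsify}$(G)$}\label{alg:sparse}
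\begin{algorithmic}[1]
\State $R\gets V(G)$ and $Z_1\gets\emptyset$
\While{$R\ne\emptyset$}
\State find $v\in R$ such that $K=N(v)\cap R$ has no independent set of size $6$; reject if there is none
\State \textbf{if} $|K|>\lambda$ \textbf{then} move $K$ from $R$ to $Z_1$ \textbf{else} remove $v$ from $R$
\EndWhile
\State \textbf{return} $Z_1$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{alg:sparse}, carrying out line~3 by brute force. A rejection is correct by Fact~\ref{fact:small} applied to $G[R]$. Each vertex of $G_1$ has at most $\lambda$ neighbors among the vertices that leave $R$ after it, which gives the first item.

Let $K$ be one of the disjoint sets moved to $Z_1$. A clique of size $2k+1$ contains $T_k$, so by (G1) there is no such clique in $K\setminus S$. Hence $|K\setminus S|<\rho$ and $|K\cap S|>\lambda-\rho\ge2\rho/\delta$. Thus $|K\setminus S|\le\frac\delta2|K\cap S|$, and summing over all $K$ gives the second item.
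\end{proof}

\subsection{Second step: deleting all centers}

Let $Z_2$ be the set of all centers of copies of $T_m$ in $G_1$. It is found by computing a maximum matching in each neighborhood. Clearly $G_1-Z_2$ is $T_m$-free, so the following lemma completes the proof of Theorem~\ref{thm:reduction}.

\begin{lemma}\label{lem:second}
Every solution $S$ for $G$ satisfies $|Z_2\setminus S|\le\frac\delta2|S|$.
\end{lemma}
\begin{proof}
Let $W=Z_2\setminus S$. Each $v\in W$ is the center of a copy of $T_m$ in $G_1$. By (G1), fewer than $k$ of its triangles avoid $S$, so $v$ has more than $m-k$ neighbors in $S\cap V(G_1)$. Counting the edges of $G_1$ between $W$ and $S$ gives
\[
(m-k)|W|\le\lambda(|W|+|S|).
\]
Since $m-k-\lambda\ge2\lambda/\delta$, we get $|W|\le\frac\delta2|S|$.
\end{proof}

\section{Handling the bundle-free case}\label{sec:bundlefree}

\subsection{A planar subgraph of comparable treewidth}

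\begin{theorem}\label{thm:planar}
Every $T_m$-free disk graph $G$ has a planar spanning subgraph $P$ such that
\begin{itemize}\setlength\itemsep{0pt}
\item $\dist_P(u,v)\le2m\cdot\dist_G(u,v)$ for all vertices $u,v$, and
\item $\tw(G)+1\le4m^2(\tw(P)+1)$.
\end{itemize}
\end{theorem}

The graph $P$ is used only in the analysis and is never computed. It is supplied by the following lemma, which holds for all disk graphs.

\begin{lemma}\label{lem:support}
Every disk graph $G$ has a planar spanning subgraph $P$ such that each edge of $G$ lies in a clique $K$ of $G$ for which $P[K]$ is connected.
\end{lemma}
\begin{proof}
Fix a realization, and let $M\subseteq V(G)$ be a minimal set such that every disk is contained in some $D_v$ with $v\in M$. No disk of $M$ contains another, that is,
\begin{equation}\label{eq:nonnested}
|c_vc_w|>|r_v-r_w|\qquad\text{for distinct }v,w\in M.
\end{equation}
For a point $q$, put $h_v(q)=|qc_v|-r_v$, so that $q\in D_v$ exactly when $h_v(q)\le0$. Let $A(q)$ be the set of those $v\in M$ that minimize $h_v(q)$. By~\eqref{eq:nonnested}, $A(c_v)=\{v\}$ for $v\in M$. We also have:
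\begin{equation}\label{eq:star}
\text{if $v\in A(q)$ and $q'\ne q$ lies on the segment $qc_v$, then $A(q')=\{v\}$.}
\end{equation}
Indeed, for $w\in M\setminus\{v\}$ we have $h_v(q')=h_v(q)-|qq'|\le h_w(q)-|qq'|\le h_w(q')$. Equality throughout would mean that $h_v(q)=h_w(q)$ and that $c_v$ and $c_w$ both lie on the ray from $q$ through $q'$. This would give $|c_vc_w|=|r_v-r_w|$, contrary to~\eqref{eq:nonnested}.

\emph{Construction.} For each set $A$ of size at least $2$ that occurs as some $A(q)$, pick one such point $q_A$ and join it by segments to the centers $c_v$ with $v\in A$. By~\eqref{eq:star}, no segment passes through another center or another chosen point, and segments to different centers can meet only at a common end $q_A$. So we have drawn a plane graph. Contract each $q_A$ into one of its neighbors. The result is a planar graph on $M$ in which every set $A(q)$ is connected. Attach each $v\notin M$ as a leaf to a vertex of $M$ whose disk contains $D_v$, and call the resulting planar graph $P_0$. Let $P$ consist of the edges of $P_0$ that belong to $G$.

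\emph{Connectivity.} Given an edge of $G$, choose a point $p$ common to its two disks, and let $K=\{w:p\in D_w\}$. This is a clique of $G$, so $P[K]=P_0[K]$. Every vertex of $K\setminus M$ is attached to a vertex of $K\cap M$. Now let $w\in K\cap M$, and let $q$ move along the segment from $p$ to $c_w$. Every $z\in A(q)$ satisfies
\[
h_z(p)\le h_z(q)+|pq|\le h_w(q)+|pq|=h_w(p)\le0 .
\]
Hence $A(q)\subseteq K$, and $A(q)$ lies in a single component of $P_0[K]$. By continuity, $A(q')\subseteq A(q)$ for all $q'$ close enough to $q$, so this component does not change as $q$ moves. As $A(c_w)=\{w\}$, the vertex $w$ lies in the component that contains $A(p)$. Thus $P[K]$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Take $P$ from Lemma~\ref{lem:support}. Cliques of $G$ have at most $2m$ vertices, which proves the first item.

For a vertex $w$, let $C(w)$ be the set of endpoints of a maximal matching in $G[N(w)]$. Then $|C(w)|\le2m-2$, and
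\begin{equation}\label{eq:cover}
\text{for every triangle $wxy$ of $G$, we have $x\in C(w)$ or $y\in C(w)$.}
\end{equation}
Let $B(w)=\{w\}\cup C(w)\cup\bigcup_{z\in C(w)}C(z)$, so that $|B(w)|\le4m^2$. For a vertex $u$, let $\varphi(u)$ be the vertex set of the component of $P[\{w:u\in B(w)\}]$ that contains $u$.

We claim that for every edge $uv$ of $G$, the sets $\varphi(u)$ and $\varphi(v)$ intersect or are joined by an edge of $P$. Let $K$ be the clique that Lemma~\ref{lem:support} gives for $uv$. If $K=\{u,v\}$, then $uv\in E(P)$ and we are done. Otherwise pick $z\in K\setminus\{u,v\}$. By~\eqref{eq:cover} and symmetry, we may assume $u\in C(z)$. For each $w\in K\setminus\{u,z\}$, the triangle $wuz$ gives $u\in C(w)$ or $z\in C(w)$, and either way $u\in B(w)$. So $u\in B(w)$ for all $w\in K$. Since $P[K]$ is connected, $K\subseteq\varphi(u)$, and therefore $v\in\varphi(u)\cap\varphi(v)$. This proves the claim.

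Take an optimal tree decomposition of $P$ and replace each bag $\beta$ by $\{u:\varphi(u)\cap\beta\ne\emptyset\}$. The bags containing $u$ form a nonempty subtree because $\varphi(u)$ is connected in $P$, and every edge of $G$ is covered by the claim. So this is a tree decomposition of $G$. The new bag is contained in $\bigcup_{w\in\beta}B(w)$, so it has at most $4m^2|\beta|$ vertices.
\end{proof}

\subsection{Improving a solution}

We first turn Theorem~\ref{thm:planar} into a square-root bound. Its two hypotheses correspond to thin and local classes.

\begin{lemma}\label{lem:sqrt}
Let $J$ be a connected $T_m$-free disk graph and let $X\subseteq V(J)$. Suppose that $\tw(J-X)\le k$, or that every vertex of $J$ is within distance $k$ of $X$. Then $\tw(J)=O(m^3\sqrt{|X|+1})$.
\end{lemma}
\begin{proof}
Let $P$ be the subgraph of $J$ given by Theorem~\ref{thm:planar}; it is connected. Put $r=2mk$, and let $F$ be the set of vertices whose distance from $X$ in $P$ exceeds $r$. Then $\tw(P[F])\le k$: in the first case $P[F]$ is a subgraph of $J-X$, and in the second case $F$ is empty.

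Let $s=2r+k+3$, $b=\lfloor\sqrt{|X|}\rfloor+1$ and $t=bs$. Suppose that $\tw(P)\ge9t+5$, and contract $P$ to $\Gamma_t$ by Proposition~\ref{prop:grid}. Divide $\Gamma_t$ into $b^2>|X|$ blocks of size $s\times s$. Some block contains no image of a vertex of $X$. Removing the $r+1$ outer rings of this block leaves a $(k+1)\times(k+1)$ grid $Q$. An edge of $\Gamma_t$ with an end off the perimeter changes each coordinate by at most $1$, so $Q$ is at distance more than $r$ from all vertices outside the block. Contraction does not increase distances, and hence all vertices of $P$ contracted into $Q$ belong to $F$. So $P[F]$ has a $(k+1)\times(k+1)$ grid minor, a contradiction.

Thus $\tw(P)<9t+5=O(m\sqrt{|X|+1})$, and Theorem~\ref{thm:planar} gives the bound for $J$.
\end{proof}

\begin{lemma}\label{lem:improve}
Given $\delta\in(0,1)$, a $T_m$-free graph $G$ and a solution $X$ for $G$, in $f(m,\delta)\cdot n^{O(1)}$ time one can either reject or find
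\begin{itemize}\setlength\itemsep{0pt}
\item a set $Y\subseteq V(G)$ with $|Y|\le\delta|X|$, and
\item an optimal solution for $G-Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\gamma\ge1$, depending only on $m$ and $k$, with the following property. If a graph and a set of $x$ of its vertices satisfy the hypotheses of Lemma~\ref{lem:sqrt}, then Proposition~\ref{prop:approx} returns bags of size at most $\gamma(x+1)^{2/3}$. Let $\tau=(10\gamma/\delta)^3$ and write $x_J=|X\cap V(J)|$ for a subgraph $J$. We run Algorithm~\ref{alg:improve}.

\begin{algorithm}[h]
\caption{\textsc{Improve}$(G,X)$}\label{alg:improve}
\begin{algorithmic}[1]
\State $H\gets G$ and $Y\gets\emptyset$
\Loop
\State if $\cG$ is local, remove from $H$ all vertices that lie in no obstruction of $H$
\State compute a tree decomposition of each component $J$ of $H$ by Proposition~\ref{prop:approx}
\State reject if some $J$ has a bag of size more than $\gamma(x_J+1)^{2/3}$
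\State if $x_J\le\tau$ for all $J$, \textbf{return} $Y$ and an optimal solution for $H$
\State take $J$ with $x_J>\tau$, and a bag $\beta$ of $J$ with $x_{J'}\le x_J/2$ for all components $J'$ of $J-\beta$
\State $H\gets H-\beta$ and $Y\gets Y\cup\beta$
\EndLoop
\end{algorithmic}
\end{algorithm}

\emph{Rejection.} If $\cG$ is thin, then $J-X$ is a subgraph of $G-X$ and has treewidth at most $k$. If $\cG$ is local, then after line~3 every vertex of $J$ lies in an obstruction. This obstruction is connected, has at most $k$ vertices, and meets $X$. So if $G$ is a disk graph, Lemma~\ref{lem:sqrt} applies to $J$ and $X\cap V(J)$ in both cases, and line~5 does not reject.

\emph{Optimality.} If $\cG$ is thin, then $H=G-Y$ throughout. If $\cG$ is local, then $H$ and $G-Y$ have the same obstructions throughout. In both cases an optimal solution for $H$ is an optimal solution for $G-Y$.

\emph{Running time.} The bag in line~7 is nonempty, so there are at most $n+1$ iterations. When line~6 returns, all bags have size at most $\gamma(\tau+1)^{2/3}$, and the optimal solution is found by Proposition~\ref{prop:mso}. All other steps take polynomial time.

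\emph{Size of $Y$.} The bag in line~7 has size at most $2\gamma x_J^{2/3}$. Pay for it by charging $2\gamma x_J^{-1/3}$ to each vertex of $X\cap V(J)$. For a fixed vertex of $X$, the values $x_J$ at which it is charged all exceed $\tau$, and each is at most half the previous one. Its total charge is therefore at most
\[
2\gamma\tau^{-1/3}\sum_{i\ge0}2^{-i/3}<10\gamma\tau^{-1/3}=\delta .
\]
Hence $|Y|\le\delta|X|$.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to check the target classes and to combine Sections~\ref{sec:reduction} and~\ref{sec:bundlefree}.

\begin{observation}\label{obs:classes}
All classes in Theorem~\ref{thm:main} are admissible.
\end{observation}
\begin{proof}
Suppose that $\cG$ is given by a finite list of components, each with at most $k$ vertices. Then $\cG$ is thin and $T_k$-free. For (G2), let $U'$ be the union of the components that meet $U$. All the other classes are closed under vertex deletion, so they satisfy (G2) with $U'=U$.

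Forests, pseudoforests, disjoint unions of paths and graphs of pathwidth at most $1$ are $T_2$-free and have treewidth at most $2$. Each of these classes is defined by at most two excluded minors, so it is MSO-definable and thin.

The remaining classes are local, with $\cF=\{P_t\}$, $\cF=\{C_3,\dots,C_\ell\}$ and $\cF=\{K_{1,d+1}\}$. They exclude $T_2$, $T_1$ and $T_{d+1}$, respectively, and we may take $k=5$, $k=\ell$ and $k=d+2$.
\end{proof}

Theorem~\ref{thm:main} is now a special case of the following.

\begin{theorem}\label{thm:general}
For every admissible class $\cG$, the problem $\mathbf{P}_\cG$ has a robust EPTAS on disk graphs.
\end{theorem}
\begin{proof}
Assume $\varepsilon\le1$ and let $\delta=\varepsilon/(3k)$. If any subroutine rejects, we reject. Compute $Z$ by Theorem~\ref{thm:reduction}, let $G'=G-Z$, and start with the solution $X=V(G')$ for $G'$. Apply Lemma~\ref{lem:improve} to $G'$ and $X$, obtaining $Y$ and an optimal solution $X^*$ for $G'-Y$. The set $Y\cup X^*$ is a solution for $G'$. If it is smaller than $X$, replace $X$ by it and repeat. Otherwise output $Z\cup X$, which is a solution for $G$. There are at most $n+1$ rounds, so the running time is $f(\varepsilon)\cdot n^{O(1)}$.

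Let $S$ be an optimal solution for $G$. In the last round, Observation~\ref{obs:cost} gives
\begin{align*}
|Z|+|X|&\le|Z\cup Y|+\opt(G-(Z\cup Y))\\
&\le\opt(G)+k\bigl(|Z\setminus S|+|Y|\bigr)\le\opt(G)+\tfrac\varepsilon3\bigl(\opt(G)+|X|\bigr).
\end{align*}
Hence $|Z\cup X|\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\opt(G)\le(1+\varepsilon)\opt(G)$. Geometry was used only to justify rejections, so this guarantee holds for every input that is not rejected.
\end{proof}

\paragraph{Pseudo-disks.}
A family of closed Jordan regions is a family of \emph{pseudo-disks} if any two boundaries are disjoint or meet in exactly two points, at which they cross. The extension to their intersection graphs was asked for in~\cite{LPSXZ}, and was obtained for finite families of forbidden subgraphs in~\cite{Dvorak}.

\begin{corollary}\label{cor:pseudo}
Theorems~\ref{thm:main} and~\ref{thm:general} also hold for pseudo-disk graphs.
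\end{corollary}
\begin{proof}
The class is closed under induced subgraphs, and disks were otherwise used only in Fact~\ref{fact:small} and Lemma~\ref{lem:support}. Pinchasi~\cite{Pinchasi} proved that every nonempty finite family of pseudo-disks has a member that meets at most $156$ pairwise disjoint members. So Fact~\ref{fact:small} holds with $157$ in place of $6$, and we change $\rho$ and Algorithm~\ref{alg:sparse} accordingly.

Raman and Ray~\cite{RR} proved that, for a finite family of pseudo-disks and a finite set of points, there is a planar graph on the pseudo-disks in which those containing any one of the points induce a connected subgraph. Choose one point in the intersection of each adjacent pair, and discard the edges of this planar graph that are not in $G$. This gives Lemma~\ref{lem:support}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The approximation schemes of~\cite{LPSXZ} rest on two properties of disk graphs: some vertex has a neighborhood of small independence number, and some planar subgraph connects the ends of every edge inside a clique. Any class that is closed under induced subgraphs and has both properties inherits Theorem~\ref{thm:general}.

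Our argument still needs the target class to exclude a triangle bundle. It therefore does not cover deletion to treewidth $\eta\ge2$, for which~\cite{LPSXZ26} gives a quasi-polynomial scheme. It also uses unit weights in the edge count of Lemma~\ref{lem:second} and in the separator recursion. It would be interesting to remove either restriction while keeping the proof short.

\end{document}
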